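\documentclass[a4paper,11pt]{amsart}

\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\WO}{\mathrm{WO}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\ZFC}{\mathsf{ZFC}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim*}{Claim}

\begin{document}

\title{Decision times by diagonalisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma$ and $\tau$ be the suprema of the ordinals that are $\Sigma_1$-definable, respectively $\Sigma_2$-definable, over $L_{\omega_1}$.
Carl, Schlicht and Welch proved that for infinite time Turing machines, the countable decision times of sets of reals have supremum $\sigma$ and the countable semidecision times have supremum $\tau$.
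We give a short proof of both results.
A diagonal argument reduces the problem from sets to programs, and the required programs are direct searches through the constructible hierarchy.
We also reprove their results for singletons, without the $\lambda$-$\zeta$-$\Sigma$ theory or the theory machine.
\end{abstract}

\maketitle

\section{Introduction}

An infinite time Turing machine (ittm), the model of Hamkins and Kidder developed in \cite{HL}, runs an ordinary Turing program through ordinal time.
Its tapes have length $\omega$ and its inputs are \emph{reals}, that is, elements of $2^\omega$.
Successor steps are the usual ones.
At a limit time, each cell, the state and the head position take the inferior limit of their earlier values; the head returns to $0$ if its limit is infinite.

A program \emph{decides} a set of reals if it computes its characteristic function, and \emph{semidecides} it if it halts on its elements and nowhere else.
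A real $x$ is \emph{recognisable} if $\{x\}$ is decidable.
Every halting computation has countable length \cite[Theorem 1.1]{HL}, but the lengths for different inputs need not have a countable bound.
Carl, Schlicht and Welch \cite{CSW} determined how large the least bound can be when it is countable.

\begin{definition}
Let $T_p(x)$ be the halting time of the program $p$ on input $x$, with $T_p(x)=\infty$ if $p(x)$ diverges.
\begin{enumerate}[label=(\alph*),leftmargin=2pc]
\item The \emph{decision time} of $p$ is $d(p)=\sup\{T_p(x)\mid T_p(x)<\infty\}$.
\item The \emph{decision time}, \emph{semidecision time} and \emph{cosemidecision time} of a set $A$ are the least values of $d(p)$ for programs $p$ that decide $A$, semidecide $A$ and semidecide $2^\omega\setminus A$, respectively, when such programs exist.
\end{enumerate}
\end{definition}

Throughout, $\omega_1$ is computed in $V$ and definitions have no parameters unless these are indicated.

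\begin{definition}
An ordinal is \emph{$\Sigma_n$-definable} if it is the unique solution of a $\Sigma_n$-formula in $L_{\omega_1}$.
We write $\sigma$ for the supremum of the $\Sigma_1$-definable ordinals and $\tau$ for that of the $\Sigma_2$-definable ordinals.
\end{definition}

Thus $\sigma$ is the least stable ordinal \cite[V.7]{Bar}.
By \cite{CSW2}, $\tau$ is the ordinal $\gamma^1_2$ studied by Kechris, Marker and Sami \cite{KMS}.
A supremum is \emph{strict} if it is not attained.
We shall prove the three main results of \cite{CSW}.

\begin{theorem*}(see Theorem \ref{decision})
The countable decision times of sets of reals have strict supremum $\sigma$.
\end{theorem*}

\begin{theorem*}(see Theorem \ref{semidecision})
The countable semidecision times of sets of reals have strict supremum $\tau$.
\end{theorem*}

\begin{theorem*}(see Theorem \ref{singletons})
The decision times, the semidecision times and the cosemidecision times of singletons each have strict supremum $\sigma$.
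\end{theorem*}

The difficulty in the first two theorems is to find a set for which \emph{every} program is slow.
For $\sigma$, the proof in \cite{CSW} locates quickly recognisable reals in $L$, using forcing over admissible sets and the effective perfect set theorem.
An earlier argument of Carl \cite{Ca}, who credits the upper bound to Schlicht, uses the Jensen--Karp theorem and results on infinite time register machines.
For $\tau$, the proof in \cite{CSW} first passes from $\Sigma_2$-definable to $\Pi_1$-definable ordinals $\nu$.
It then constructs a $\Pi^1_1$ set of wellorders whose lengths are cofinal in the next stable ordinal above $\nu$, and excludes fast programs by effective boundedness in generic extensions of admissible sets.

Our observation is that \emph{one} slow program is enough, since diagonalising against it produces the required set (Lemma \ref{diagonal}).
A slow program can in turn be read off directly from a $\Sigma_1$- or $\Sigma_2$-definition.
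None of the tools just listed is then needed.
The upper bounds come from a routine absoluteness argument (Lemma \ref{upper}).
We do not recover the finer information obtained along the way in \cite{CSW}, such as the exact semidecision times of particular $\Pi^1_1$ sets.

The diagonal argument is that of the time hierarchy theorem \cite{HS}.
It has been used for ittm's with specific time bounds in \cite[Theorem 4.4]{HL}, \cite{DHS} and \cite{Ca}; here the bound is the running time of an arbitrary, possibly partial, program.
From \cite{CSW} we keep the idea of testing a $\Pi_1$ condition in countable levels of $L$.

For singletons, one must also show that decision and cosemidecision times are countable at all.
As in \cite{CSW}, we do so by searching for the real in $L$ while the given program runs.
The ordinals for this search are supplied there by Welch's analysis of halting times \cite{We} and by the theory machine of Friedman and Welch \cite{FW}.
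We obtain them from an elementary bookkeeping device (Lemma \ref{clock}).
The first two theorems do not depend on this part.

\section{Preliminaries}

Let $\WO$ be the set of reals that code reflexive wellorders of subsets of $\omega$, and $|w|$ the order type of $w\in\WO$.
The zero real codes the empty order.
For $w\in\WO$, each of the relations
\[
T_p(x)<|w|,\qquad T_p(x)=|w|,\qquad T_p(x)>|w|
\]
is uniformly $\Sigma^1_1$ in $(x,w)$, since it is an arithmetical property of a real that it codes the run of $p(x)$ along a given wellorder.

If $\alpha$ is $\Sigma_n$-definable, then so is $\alpha+\omega$.
Hence $\Sigma_1$-definable ordinals are strictly below $\sigma$, $\Sigma_2$-definable ordinals are strictly below $\tau$, and $\alpha<\sigma$ implies $\alpha+\omega<\sigma$.
A set with decision time $\alpha$ has semidecision time at most $\alpha+\omega$.
So to show that the decision times of certain decidable sets have no bound below $\sigma$, it suffices to show this for their semidecision times.

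\subsection{Algorithms}\label{algorithms}

We recall some standard programming techniques from \cite{HL}.
A machine can apply a fixed arithmetical operation to its tapes, or write the satisfaction relation of a coded structure, in fewer than $\omega^\omega$ steps.
We arrange algorithms in \emph{rounds} $0,1,\dots,\omega,\dots$, each consisting of finitely many such operations.
Stored data are updated from scratch space by changing only the bits that differ, so a limit round begins with the bitwise inferior limit of the earlier data.
An algorithm that halts in round $\beta$ takes between $\beta$ and $\omega^\omega\cdot(\beta+1)$ steps.
In particular, its decision time is countable if the rounds in which it halts have a countable bound.

A machine can simulate finitely many computations, given by indices and inputs, at one step per round.
(States and head positions are stored in unary, so that they have the correct limits.)

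A machine can also \emph{construct $L$ along} a coded linear order $w$.
Round $\delta$ begins with a copy of $(L_\delta,\in)$.
It writes the satisfaction relation of this copy and looks for the $w$-least unused point $n$.
If there is none, the construction ends.
Otherwise it marks $n$ as used and extends the copy to one of $L_{\delta+1}$: each new definable subset is represented by the pair of $n$ and the least code of a formula with parameters that defines it.
At limits, the union of the earlier copies is on the tape.
For $w\in\WO$, the point of rank $\delta$ is used in round $\delta$ and the construction ends with $L_{|w|}$.
We treat reals that do not code linear orders as the empty order.

\subsection{Upper bounds}

Call $S\subseteq\omega_1$ \emph{$\Sigma^1_1$ in the codes} if there is a $\Sigma^1_1$-formula $\chi$ with $|w|\in S\Leftrightarrow\chi(w)$ for all $w\in\WO$.
The next lemma is a standard consequence of the absoluteness of $\Sigma^1_1$-formulas for transitive models of $\ZFC^-$, that is, $\ZFC$ with collection and without power set (Mostowski, see \cite[Theorem 25.4]{Je}).
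A fact of this kind is used implicitly for the upper bound in \cite[Theorem 4.5]{CSW}; compare also \cite[Theorem 1.1(1)]{CSW2}.

\begin{lemma}\label{upper}
Suppose that $S\subseteq\omega_1$ is $\Sigma^1_1$ in the codes.
\begin{enumerate}[label=(\arabic*),leftmargin=2pc]
\item The least elements of $S$ and of $\omega_1\setminus S$, if they exist, are below $\sigma$.
\item If $S$ is countable, then $\sup S<\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\beta<\omega_1$, take any countable $\gamma>\beta$ with $L_\gamma\models\ZFC^-$; such $\gamma$ exist since $L_{\omega_1}\models\ZFC^-$.
Every $\Col(\omega,\beta)$-generic extension of $L_\gamma$ contains a code for $\beta$ and is correct about $\chi$.
Hence
\[
\beta\in S\iff L_\gamma\models\text{``$\Col(\omega,\beta)$ forces that some code for $\beta$ satisfies $\chi$''}.
\]
Since $\gamma$ can be quantified existentially or universally, $S$ is $\Delta_1$ over $L_{\omega_1}$.
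So the least elements in (1) are $\Sigma_1$-definable.
In (2), $\sup S$ is the unique ordinal $\eta$ with $\forall\beta\in S\ (\beta\leq\eta)$ and $\forall\xi<\eta\ \exists\beta\in S\ (\xi<\beta)$.
These conditions are $\Pi_1$ and $\Sigma_1$ over $L_{\omega_1}$, so $\sup S$ is $\Sigma_2$-definable.
\end{proof}

\section{Decision times}

\subsection{From programs to sets}

The following lemma will give the lower bounds for both $\sigma$ and $\tau$.
A program is \emph{total} if it halts on all reals.

\begin{lemma}\label{diagonal}
If $d(p)$ is countable, then there is a set $D$ whose semidecision time is countable and at least $d(p)$.
If in addition $p$ is total, then $D$ is decidable with countable decision time.
\end{lemma}

\begin{proof}
Enumerate the programs computably as $\langle p_e\mid e\in\omega\rangle$ and let
\[
D=\{0^e1x\mid T_p(x)<T_{p_e}(0^e1x)\}.
\]
On input $0^e1x$, simulate $p(x)$ and $p_e(0^e1x)$ in parallel until one of them halts.
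Accept if the second has not yet halted, and reject otherwise.
The zero real is rejected at the outset.
This algorithm accepts exactly the elements of $D$, and does so by round $d(p)$.
If $p$ is total, it gives an answer by round $d(p)$ on every input.
This proves both countability claims, where for semideciding we replace rejection by divergence.

Now let $p_e$ be any program that semidecides $D$.
Suppose that $p(x)$ halts and let $y=0^e1x$.
If $y\notin D$, then $T_{p_e}(y)=\infty>T_p(x)$, which puts $y$ into $D$.
So $y\in D$, and therefore $T_p(x)<T_{p_e}(y)<\infty$.
Thus $d(p_e)\geq d(p)$.
\end{proof}

\subsection{The supremum of countable decision times}

It remains to find slow total programs.

\begin{theorem}\label{decision}
The countable decision times of total programs, and those of decidable sets, have strict supremum $\sigma$.
\end{theorem}

\begin{proof}
Suppose that $p$ is total and $d(p)$ is countable.
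Then $d(p)$ is the least ordinal outside $\{\beta<\omega_1\mid\exists x\ T_p(x)>\beta\}$.
This set is $\Sigma^1_1$ in the codes, so $d(p)<\sigma$ by Lemma \ref{upper}.

Conversely, let $\alpha$ be defined by the $\Sigma_1$-formula $\psi$, and let $\delta<\omega_1$ be least with $L_\delta\models\exists\xi\,\psi(\xi)$.
The witness is $\alpha$ by upward absoluteness, so $\alpha<\delta$.
Let $p$ construct $L$ along its input, and halt as soon as the current level satisfies $\exists\xi\,\psi(\xi)$ or the construction ends.
Then $p$ halts by round $\delta$ on every input, and in round $\delta$ on any code for $\delta$.
So $p$ is total and $\alpha<d(p)<\omega_1$.
By Lemma \ref{diagonal}, some set with countable decision time has semidecision time above $\alpha$.
As noted in the preliminaries, this suffices.
\end{proof}

\section{Semidecision times}

A partial program can afford to wait for counterexamples that may never appear.
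This takes us from $\Sigma_1$- to $\Sigma_2$-definitions.

\begin{theorem}\label{semidecision}
The countable decision times of arbitrary programs, and the countable semidecision times of sets, have strict supremum $\tau$.
\end{theorem}

\begin{proof}
The set $\{\beta<\omega_1\mid\exists x\ T_p(x)=\beta\}$ is $\Sigma^1_1$ in the codes and has supremum $d(p)$.
So if $d(p)$ is countable, then $d(p)<\tau$ by Lemma \ref{upper}.

Conversely, let $\alpha$ be the unique $\xi$ with $L_{\omega_1}\models\exists u\,\forall v\,\varphi(\xi,u,v)$, where $\varphi$ is $\Delta_0$.
By Lemma \ref{diagonal}, it suffices to find a program $p$ with $\alpha\leq d(p)<\omega_1$.
For $\beta\leq\delta<\omega_1$, say that $\delta$ \emph{refutes} $\beta$ if
\[
\forall\xi,u\in L_\beta\ \exists v\in L_\delta\ \neg\varphi(\xi,u,v).
\]
Let $f(\beta)$ be the least $\delta$ that refutes $\beta$, if there is one.
Then $f(\alpha)$ is defined, because $L_\alpha$ is countable and does not contain $\alpha$.
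On the other hand, $f(\beta)$ is undefined once $L_\beta$ contains $\alpha$ and a witness $u$ for $\alpha$.
So the domain of $f$ is countable, and hence its range is bounded in $\omega_1$.

On input $0^n1w$, let $p$ construct $L$ along $w$.
If the point $n$ is used in round $\beta$, then $p$ stores its copy of $L_\beta$ and halts in the first round $\delta\geq\beta$ that refutes $\beta$, provided that the construction gets so far.
In all other cases $p$ diverges.
Since $p$ can only halt in rounds in the range of $f$, $d(p)$ is countable.
If $w$ codes $f(\alpha)+1$ and $n$ is its point of rank $\alpha$, then $p$ halts in round $f(\alpha)\geq\alpha$.
So $d(p)\geq\alpha$.
\end{proof}

\section{Singletons}

In this section, we use that $\Pi^1_1$ sets are decidable and that semidecidable sets are $\Delta^1_2$ \cite[Corollary 2.3 and Theorem 2.5]{HL}.

\subsection{The lower bound}

A single real will serve for all three kinds of times.
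The relevance of $\Pi^1_1$ singletons here is pointed out in \cite[Remark 3.4]{CSW}.

\begin{lemma}\label{slow singleton}
For any $\alpha<\sigma$, there is a recognisable real $x$ such that the semidecision and cosemidecision times of $\{x\}$ are greater than $\alpha$.
\end{lemma}

\begin{proof}
We may assume that $\alpha$ is defined by a $\Sigma_1$-formula $\psi$.
The set of $w\in\WO$ with $L_{|w|}\models\exists\xi\,\psi(\xi)$ is nonempty and decidable, so it is the projection of a nonempty $\Pi^1_1$ set.
Every nonempty $\Pi^1_1$ set contains a $\Pi^1_1$ singleton by the uniformisation theorem \cite[4E.4]{Mo}.
We thus have a $\Pi^1_1$ singleton $z=w\oplus v$ with $w\in\WO$ and $|w|>\alpha$.

Let $x=z\oplus\mathcal{O}^z$, where $\mathcal{O}^z$ is the hyperjump of $z$, a complete $\Pi^1_1(z)$ subset of $\omega$.
To recognise $x$, test whether the first half of the input is $z$, and then check each bit of the second half by one further $\Pi^1_1$ test.

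Suppose that $p$ semidecides $\{x\}$ or its complement, and $d(p)\leq\alpha$.
Then $x$ is the unique $y$ with $T_p(y)<|w|$ in the first case, and the unique $y$ with $T_p(y)>|w|$ in the second.
So $\{x\}$ is $\Sigma^1_1(z)$.
But then $\mathcal{O}^z=\{n\mid\exists y\in\{x\}\ y(2n+1)=1\}$ is $\Sigma^1_1(z)$, a contradiction.
\end{proof}

\subsection{Coding the elapsed time}

For the upper bounds, we need to extract long wellorders from long computations.
That this can be done is due to Welch \cite{We}; see \cite{FW} and \cite{BDL} for efficient methods of writing ordinals.
A crude bound is enough for us, and we get it by letting the machine itself carry out the cofinality argument from the proof of \cite[Theorem 1.1]{HL}.

\begin{lemma}\label{clock}
For any program $p$, there is an algorithm that on input $y$ simulates $p(y)$ at one step per round, and in round $t$ writes some $w_t\in\WO$ with $|w_t|<\omega^{t+1}$.
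If $p(y)$ halts, then $|w_t|\geq t$ for all $t<T_p(y)$.
\end{lemma}

\begin{proof}
An \emph{event} is one of the statements ``cell $n$ contains $b$'', ``the head is at $n$'' and ``the state is $k$'' about $p(y)$.
The snapshot at a limit time $t$ is determined by the set $E_t$ of events that occur cofinally often below $t$.

Reserve an infinite portion of tape, the \emph{register} $R_{i,u}$, for each event $i$ and each finite sequence $u$ of events.
Initially all registers are \emph{empty}, that is, they hold the zero real.
Let $w_0$ be a one-point order, and obtain $w_{t+1}$ by adding a last point to $w_t$.
For limits $t$, let $w_t$ be the ordered sum of the contents of all registers, taken in a fixed computable order of type $\omega$, with a last point added.
Having written $w_t$, round $t$ does the following for each event $i$.
\begin{enumerate}[label=(\alph*),leftmargin=2pc]
\item If $i$ occurs at time $t$, empty all registers $R_{i,u}$.
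\item Otherwise, copy $w_t$ to $R_{i,\emptyset}$ if this is empty. Also copy it to each empty $R_{i,u^\frown e}$ such that $e$ occurs at time $t$ and $R_{i,u}$ was nonempty when the round began.
\end{enumerate}

Below a limit $t$, a register is either emptied cofinally often or eventually constant.
So at the beginning of round $t$, it is empty or holds some $w_s$ with $s<t$.
By induction, $w_t\in\WO$ and $|w_t|<\omega^{t+1}$ for all $t$.

Suppose that $p(y)$ halts.
We show $|w_t|\geq t$ by induction on $t<T_p(y)$.
Only limits $t$ need an argument.
For $i\notin E_t$ and $u\in E_t^{<\omega}$, define $t_{i,u}<t$ as follows: $t_{i,\emptyset}$ is the least $r$ such that $i$ does not occur in $[r,t)$, and $t_{i,u^\frown e}$ is the first time after $t_{i,u}$ at which $e$ occurs.
By the minimality of $t_{i,\emptyset}$, all registers $R_{i,u}$ are empty when round $t_{i,\emptyset}$ begins.
Hence $R_{i,u}$ receives $w_{t_{i,u}}$ in round $t_{i,u}$ and keeps it until round $t$.
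By the induction hypothesis, $|w_t|$ is at least the supremum $s$ of all the $t_{i,u}$.
It remains to show that $s=t$.

Some state occurs cofinally below $t$ and the halting state does not, so both $E_t$ and its complement are nonempty.
Since $t_{i,u}<t_{i,u^\frown e}$ for all $e\in E_t$, it follows that $s$ is a limit above all $t_{i,u}$ and that $E_t\subseteq E_s$.
An event $i\notin E_t$ does not occur in $[t_{i,\emptyset},t)$, and $t_{i,\emptyset}<s$.
So $E_s=E_t$ and the snapshots at $s$ and $t$ agree.

If $s<t$, then moreover the events that occur in $[s,t)$ are exactly those in $E_t$.
The computation therefore repeats the block $[s,t)$, and at any limit of repetitions the set of cofinal events is again $E_t$, so the block starts once more.
Then $p(y)$ never halts, a contradiction.
\end{proof}

\subsection{The suprema for singletons}

We can now interrupt any long halting computation by finding the real in question.

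\begin{theorem}\label{singletons}
The decision times, the semidecision times and the cosemidecision times of singletons each have strict supremum $\sigma$.
\end{theorem}

\begin{proof}
All three suprema are at least $\sigma$ by Lemma \ref{slow singleton}.
If $p$ semidecides $\{x\}$, then $d(p)$ is the only element of $\{\beta<\omega_1\mid\exists y\ T_p(y)=\beta\}$, so $d(p)<\sigma$ by Lemma \ref{upper}.

Now suppose that $p$ decides $\{x\}$ or semidecides its complement.
Then $\{x\}$ is $\Sigma^1_2$, so $x$ is the unique solution in $V$ of a $\Sigma_1$-formula $\psi$.
By Shoenfield--L\'evy absoluteness \cite[V.8]{Bar}, every true $\Sigma_1$-sentence holds in a countable level of $L$.
So fix $\delta<\omega_1$ with $L_\delta\models\exists z\,\psi(z)$.

Let $q(y)$ run the algorithm of Lemma \ref{clock} for $p(y)$, and halt with the same output if $p(y)$ halts.
After each round $t$, it constructs $L$ along $w_t$ and looks for a solution of $\psi$ in $L_{|w_t|}$.
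Any such solution is $x$.
If one is found, $q$ compares it with $y$ and acts accordingly.
In the deciding case it outputs the answer, and in the other case it halts if $y\neq x$ and diverges if $y=x$.
Thus $q$ decides, or semidecides, the same set as $p$.

If $p(y)$ halts, then either $T_p(y)\leq\delta$ or $|w_\delta|\geq\delta$.
In both cases $q(y)$ halts without simulating $p(y)$ beyond time $\delta$.
Each construction of $L$ up to this point has fewer than $\omega^{\delta+1}$ rounds.
These bounds do not depend on $y$, so $d(q)$ is countable.

If $q$ decides $\{x\}$, then $d(q)<\sigma$ by Theorem \ref{decision}.
Otherwise $q$ diverges on exactly one input, so $d(q)$ is the least ordinal outside
\[
\{\beta<\omega_1\mid\exists y,z\ (y\neq z\wedge T_q(y)>\beta\wedge T_q(z)>\beta)\}.
\]
This set is $\Sigma^1_1$ in the codes, and $d(q)<\sigma$ by Lemma \ref{upper}.
\end{proof}

\section{Open problems}

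The proof of Lemma \ref{diagonal} places the semidecision time of $D$ between $d(p)$ and $\omega^\omega\cdot(d(p)+1)$.
So the times of programs and those of sets agree up to the cost of simulation.
We do not know whether they agree exactly at limits; this may depend on the details of the machine model.

\begin{question}
If a limit ordinal is the decision time of a program, must it be the semidecision time of a set?
\end{question}

\end{document}
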